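\documentclass{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\TMF}{\mathit{TMF}}
\newcommand{\Tmf}{\mathit{Tmf}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\rPic}{\widetilde{\mathrm{Pic}}}
\newcommand{\rG}{\widetilde{\Gamma}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\QCoh}{\mathrm{QCoh}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Lev}{\mathrm{Lev}}
\newcommand{\Tot}{\mathrm{Tot}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\gl}{\mathfrak{gl}_1}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ot}{\mathcal{O}^{top}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fE}{\mathfrak{E}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fY}{\mathfrak{Y}}
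\newcommand{\Mb}{\overline{M}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\kb}{\bar\kappa}

\numberwithin{equation}{section}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{The Picard group of equivariant topological modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the Picard group of genuine $G$-equivariant topological modular forms for every compact connected Lie group $G$ with torsion-free fundamental group. It is the sum of $\Z/576$, a lattice of levels, and a group of exotic modules isomorphic to $\pi_{-1}\TMF^G$. The exotic group vanishes if $\pi_1G$ has rank at most two, and is infinitely generated otherwise. We also compute the Picard groups of the group rings $\TMF[T]$ and $\Tmf[T]$ of a torus. The main step is a way to determine differentials in the Picard spectral sequence that lie well outside the stable range.
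\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An invertible module over a ring spectrum is a way of twisting the cohomology theory that it represents. For topological modular forms all such twists are known. Mathew and Stojanoska \cite{MS} proved that
\begin{equation}\label{ms}
\Pic(\TMF)\cong\Z/576,\qquad \Pic(\Tmf)\cong\Z\oplus\Z/24,
\end{equation}
the first statement being originally due to Hopkins. Later computations vary the moduli stack of elliptic curves, by adding level structure \cite{HM} or by localizing on the $j$-line \cite{AMS}. Here we keep the moduli stack and add a group of symmetries.

Following Lurie's outline \cite{Lurie}, Gepner--Meier \cite{GM} and Gepner--Linskens--Pol \cite{GLP} constructed a commutative ring $\TMF_G$ in genuine $G$-spectra for each compact Lie group $G$. Many invertible $\TMF_G$-modules are known. Representation spheres give the twists used by Lin--Yamashita \cite{LY}. For tori, Gukov--Krushkal--Meier--Pei \cite{GKMP} lifted the line bundles of Looijenga \cite{Loo}, which are indexed by symmetric bilinear forms. Hui--Luecke \cite{HuL} study strictness of these lifts, drawing on forthcoming work of Meier that we have not seen. Our goal is to find all invertible modules.

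Let $G$ be connected, with maximal torus $T$, cocharacter lattice $\Lambda$ and Weyl group $W$. A \emph{level} is a $W$-invariant symmetric bilinear form $b\colon\Lambda\times\Lambda\to\Z$ such that $b(\alpha^\vee,\alpha^\vee)$ is even for every coroot $\alpha^\vee$. Levels form a lattice $\Lev(G)$, which is $H^4(BG;\Z)$ if $G$ is simply connected.

\begin{mainthm}\label{A}
Let $G$ be a compact connected Lie group with $\pi_1G\cong\Z^d$. Then
\[
\Pic(\TMF_G)\cong\Z/576\oplus\Lev(G)\oplus\bigoplus_{k=3}^d(\pi_{-1-k}\TMF)^{\oplus\binom dk},
\]
and the last sum is isomorphic to $\pi_{-1}\TMF^G$. The restriction $\Pic(\TMF_G)\to\Pic(\TMF_T)$ is injective.
\end{mainthm}

For example, the groups $U(n)$ with $n\geq2$ give $\Z/576\oplus\Z^2$, whereas $U(1)^3$ gives $\Z/576\oplus\Z^6\oplus\Z[j]$. For a torus, representation spheres account for exactly the first two summands (Proposition~\ref{tori}). So every invertible $\TMF_T$-module is a representation sphere if and only if $T$ has rank at most two.

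As a $\TMF$-module, the fixed point spectrum $\TMF^T$ is equivalent to the group ring $\TMF[T]=\TMF\wedge T_+$ \cite{GM}. Group rings also make sense over $\Tmf$, and for them both halves of \eqref{ms} extend.

\begin{mainthm}\label{B}
For every torus $T$ we have
\[
\Pic(\TMF[T])\cong\Z/576\oplus\pi_{-1}\TMF[T],\qquad
\Pic(\Tmf[T])\cong\Z\oplus\Z/24\oplus\pi_{-1}\Tmf[T].
\]
In particular, $\Pic(\Tmf)\to\Pic(\Tmf[T])$ is an isomorphism if and only if $T$ has rank at most $19$.
\end{mainthm}

For the trivial group these theorems are \eqref{ms}, which we use and do not reprove. We do not compute $\Pic(\TMF_G)$ when $G$ is disconnected or $\pi_1G$ has torsion. The next result shows that the hypothesis on $\pi_1G$ cannot be dropped from Theorem~\ref{A}, and that arithmetic enters without it.

\begin{mainthm}\label{C}
Let $p$ be an odd prime and $G=PU(p)$. The ideal class group of $\Q(\zeta_p)$ is a subquotient of the kernel of $\Pic(\TMF_G)\to\Pic(\TMF_T)$. In particular, this kernel is nonzero for $p=23$.
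\end{mainthm}

The summand $\pi_{-1}$ is what one would predict if the spectrum of units $\gl R$ could be replaced by $R$. A summand of this shape occurs in \cite[Theorem C]{MS}, where the spectral sequences degenerate. For $\TMF$ itself the prediction fails: $\pi_{-1}\TMF=0$, but the corresponding part of $\Pic(\TMF)$ is $\Z/24$. We show that it holds for every positive cross effect of a torus.

The tools of \cite{MS} determine a differential $d_r$ on the row $t$ of the Picard spectral sequence when $r\leq t$. We have to deal with a $d_9$ on the row $t=7$ and a $d_{23}$ on the row $t=15$. To do so we push a line bundle forward to the moduli stack. This turns a permanent cycle of the Picard spectral sequence into a permanent cycle of the ordinary descent spectral sequence, with coefficients in some invertible $\TMF$-module. By \eqref{ms} that module is a suspension, so its differentials are known. Nonabelian groups are then treated by descent from the maximal torus, using Looijenga's theorem in the integral form due to Davis \cite{Davis}.

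\subsection*{Conventions}
We write $M\subset\Mb$ for the moduli stack of elliptic curves and its compactification, and $\fM\subset\overline{\fM}$ for their derived versions. The universal oriented elliptic curve is $\fE\to\fM$, with underlying curve $E$. The letter $\fS$ denotes $\fM$ or $\overline{\fM}$. By \cite{MM}, global sections identify $\QCoh(\fS)$ with $\Mod(\TMF)$ or $\Mod(\Tmf)$. A \emph{chart} is the value of $\ot$ on an affine \'etale scheme over the base. The symbol $\tau_{[a,b)}$ retains homotopy in degrees $a\leq i<b$. Modules over $\TMF_G$ are always taken in the $\infty$-category $\Sp^G$ of genuine $G$-spectra.

\part{Generalities}

\section{Picard groups}

\subsection{Line bundles}
Let $\fY$ be a spectral Deligne--Mumford stack flat over $\fS$, or a simplicial diagram of such stacks, and let $Y$ be its underlying classical object. For a functor $\Phi$ on weakly even periodic $\mathbf E_\infty$-rings, $\Gamma(\fY,\Phi)$ denotes the limit of $\Phi$ over affine \'etale opens, followed by totalization in the simplicial case. Our stacks will come with a section $\fS\to\fY$. A tilde denotes the kernel or fiber of restriction along it, so that $\Pic(\fY)=\Pic(\fS)\oplus\rPic(\fY)$. A \emph{line bundle} is a locally free module of rank one. Put $\fu=\tau_{\geq2}\gl$.

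\begin{lemma}\label{exact}
Suppose that $Y$ is regular and connected in simplicial degree zero, and that all units on $Y$ come from the base. Then there is a natural exact sequence
\[
0\to\pi_{-1}\rG(\fY,\fu)\to\rPic(\fY)\to\rPic(Y)\to\pi_{-2}\rG(\fY,\fu).
\]
\end{lemma}

\begin{proof}
By the theorem of Baker--Richter \cite[Theorem 2.4.6]{MS}, an invertible sheaf is a line bundle up to a shift. The parity of the shift is constant, so the elements of $\rPic(\fY)$ are line bundles. For a weakly even periodic ring $R$, the space of line bundles is the fiber of a natural infinite loop map from the Picard groupoid of $\pi_0R$ to $\Omega^\infty\Sigma^2\fu(R)$. Take limits and use the long exact sequence.
\end{proof}

\subsection{Equivariant topological modular forms}
For a compact abelian group $A$, put $\fE_A=\mathrm{Hom}(\widehat A,\fE)$, with underlying stack $X_A$. A nonzero character $\chi$ of $A$ has a kernel $D_\chi\subset X_A$. We use the following results of \cite{GM,GLP}.
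\begin{itemize}
\item[(E1)] The rings $\TMF_G$ form a global commutative ring spectrum, right induced from abelian groups. Thus they are compatible with restriction to subgroups, they have inflation maps, and $\TMF_G$ is complete for the family of abelian subgroups.
\item[(E2)] For a torus $T$ there is a symmetric monoidal colimit-preserving functor $\cE_T\colon\Sp^T\to\QCoh(\fE_T)$, natural in $T$, whose right adjoint sends $\ot$ to $\TMF_T$. It sends the dual $\mathbb D(T/A_+)$ to the structure sheaf of $\fE_A$. In particular, $\cE_T(S^\chi)$ is a line bundle with $\pi_0=\cO(D_\chi)$.
\item[(E3)] $\Gamma(\fE,\ot)\simeq\TMF\oplus\Sigma\TMF$.
\end{itemize}

\begin{lemma}\label{torusmod}
For $G$ connected with maximal torus $T$, the functor $\cE_T$ induces a symmetric monoidal equivalence $\Mod(\TMF_G\wedge\mathbb D(G/T_+))\simeq\QCoh(\fE_T)$. In particular, $\Mod(\TMF_T)\simeq\QCoh(\fE_T)$.
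\end{lemma}

\begin{proof}
Let $V$ be a faithful complex representation of $G$, and put $\cL=\cE_T(S^V)$. The weights of $V$ span the character lattice, so $\pi_0\cL$ is ample relative to $M$. Over a chart, sections of $\pi_0\cL^m$ lift to sections of $\cL^m$ for large $m$, because higher cohomology vanishes. The nonvanishing loci of such sections include an affine cover. Hence the powers of $\cL$ generate $\QCoh(\fE_T)$. The unit is compact, since pushforward to $\fM$ and $\Gamma(\fM,-)$ preserve colimits.

The right adjoint of $\Sp^G\to\Sp^T\to\QCoh(\fE_T)$ is therefore conservative and preserves colimits. It satisfies the projection formula because $\Sp^G$ is generated by dualizable objects, and it sends the unit to $\TMF_G\wedge\mathbb D(G/T_+)$. Now apply \cite[Proposition 5.29]{MNN}.
\end{proof}

\section{The descent spectral sequence}

In this section we record what we need about the spectral sequence
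\[
E_2^{n,s}=H^s(M,\omega^{(n+s)/2})\Longrightarrow\pi_n\TMF,
\]
indexed by stem $n$ and filtration $s$. It is completely known \cite{Bauer,Konter,CDvN}. Appendix~\ref{app} recalls its differentials and derives the lemma below from them.

Call a nonzero differential $d_r$ on $E_r^{n,s}$ \emph{long} if $r\geq5$ and $r\geq s-n-3$. Put $\sigma(k)=4\lfloor k/2\rfloor-9-k$.

\begin{lemma}\label{chart}
\begin{enumerate}
\item[(a)] All differentials have length at most $23$, and those leaving the stem $0$ have length at most $9$. The group $E_\infty^{n,s}$ vanishes if $s\geq23$, or if $n=0$ and $s>0$.
\item[(b)] For $-27\leq n<0$, the group $\pi_n\TMF$ vanishes unless $n\equiv0,1,2,4\pmod 8$. In these cases it is concentrated in filtration $0,1,2,0$ respectively. The $d_3$-cycles in $E_2^{-4,0}$ are divisible by $2$.
\item[(c)] The long differentials with $n\leq-2$ are the following. Each one with $r\geq7$ has an image of order two.
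\[
\begin{array}{c|ccccccc}
(n,s)&(-2,6)&(-3,5)&(-4,4)&(-6,10)&(-9,3)&(-11,13)&(-21,3)\\ \hline
r&9&9&5,\,7&23&11&23&23
\end{array}
\]
\item[(d)] Every $\Delta^m$ is a $d_3$-cycle. It survives $d_5$ if and only if $12\mid m$. It survives $d_7$ if and only if $24\mid m$, and it is then a permanent cycle. If $12\mid m$ and $y\in E_5^{n,s}$ is nonzero, with $(n,s)$ in one of the first three columns above, then $y\Delta^m$ is not a permanent cycle.
\item[(e)] Let $k\geq20$. Then $E_\infty^{-1-k,s}=0$ for $s\geq\sigma(k)$. If $k\neq21$, every differential leaving the stem $-k$ in filtration at most $2$ ends in filtration less than $\sigma(k)$.
\end{enumerate}
\end{lemma}

For $\Tmf$ we use three further facts \cite{Konter,CDvN,HL}. Its descent spectral sequence has differentials of bounded length. The gap theorem states that $\pi_n\Tmf=0$ for $-21<n<0$, while $\pi_0\Tmf\cong\pi_{-21}\Tmf\cong\Z$. Finally, the cofiber of $\Tmf\to\TMF$ is $KO((q))/KO[[q]]$, compatibly with the descent filtrations. We call its spectral sequence the \emph{cusp} spectral sequence. It is a sum of copies of the homotopy fixed point spectral sequence for $KO$. So its only differential is $d_3$, and its $E_4$-page has the pattern of Lemma~\ref{chart}(b) in every stem.

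\part{Computational tools}

\section{Cross effects of the spectrum of units}

\subsection{Two filtered spectra}\label{setup}
We treat two pointed stacks $q\colon\fY\to\fS$ at the same time. The first is $\fE\to\fM$. The second, defined over both $\fM$ and $\overline{\fM}$, is the simplicial stack
\[
\fB=\mathrm{Spec}\,\ot[(\mathbb{CP}^\infty)^\bullet],
\]
the \v Cech nerve of the augmentation $\ot[S^1]\to\ot$.

A chart $R$ is complex orientable, so by the Thom isomorphism the $R[S^1]$-module $R[S^1]$ is an extension of the trivial modules $R$ and $\Sigma R$. Hence for a torus $T$ of rank $d$, the ring $R[T]$ lies in the thick subcategory of $R[T]$-modules generated by $R$. By \cite[Proposition 3.22]{Mathew}, modules descend along $R[T]\to R$. Taking the limit over charts gives
\begin{equation}\label{groupring}
\QCoh(\fB^d)\simeq\Mod(\Gamma(\fS,\ot)[T]).
\end{equation}
For both choices of $\fY$ we have
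\begin{equation}\label{circle}
Rq_*\cO_Y\simeq\cO\oplus\omega^{-1}[-1],\qquad q_*\ot\simeq\ot\oplus\Sigma\ot.
\end{equation}
For $\fE$ this is Serre duality and (E3). For $\fB$, the cohomology of $Y$ is Ext over the power series ring $R^0(\mathbb{CP}^\infty)$, and the second formula follows from \eqref{groupring}.

Let $\mathrm{cr}_k\Phi$ be the total fiber of the cube $I\mapsto\Gamma(\fY^I,\Phi)$, where $I\subset\{1,\dots,k\}$ and the maps are restrictions along the section. The projections split these restrictions, so
\begin{equation}\label{split}
\rG(\fY^d,\Phi)\simeq\bigoplus_{k=1}^d(\mathrm{cr}_k\Phi)^{\oplus\binom dk}.
\end{equation}
Fix $k\geq1$. For $w\geq1$ put
\[
\sU^w=\mathrm{cr}_k(\tau_{\geq2w}\gl),\qquad \sA^w=\mathrm{cr}_k(\tau_{\geq2w}\ot).
\]
These are complete filtered spectra with the same graded pieces $\gr^w$. We call $w$ the \emph{weight}. The \emph{leading term} of an element of $\pi_i\sU^w$ or $\pi_i\sA^w$ is its image in $\pi_i\gr^w$.

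By \eqref{circle} and the K\"unneth formula, $\sA^w\simeq\Sigma^k\Gamma(\fS,\tau_{\geq2w-2k}\ot)$. So the spectral sequence of $\sA$ is a shift of the part of positive weight of the descent spectral sequence. A class of degree $i$ and weight $w$ has
\begin{equation}\label{index}
\text{stem }n=i-k,\qquad\text{filtration }s=2w-k-i,
\end{equation}
and $d_r$ raises the weight by $(r-1)/2$. Since $H^0(\omega^{-1})=0$, every nonzero class of degree $i\geq-1$ has positive weight. Thus $\pi_i\sA^1=\pi_{i-k}\Gamma(\fS,\ot)$ for $i\geq-1$. The goal of this part is the following.

\begin{theorem}\label{cross}
For every $k\geq1$ there is an isomorphism $\pi_{-1}\sU^1\cong\pi_{-1-k}\Gamma(\fS,\ot)$.
\end{theorem}

\subsection{The stable range}
We start from two comparisons, both taken from \cite[\S5]{MS}.

\smallskip
(S1) Subtracting $1$ identifies the pointed spaces $\tau_{\geq2}GL_1R$ and $\Omega^\infty\tau_{\geq2}R$, together with their Postnikov towers and $k$-invariants. Hence $\Omega^\infty\sU^w\simeq\Omega^\infty\sA^w$, likewise for the quotients $\sU^w/\sU^v$, and the two spectral sequences have the same boundaries in degree $-1$. The tower $\pi_0(\sU^1/\sU^v)$ is Mittag-Leffler, because the tower for $\sA$ is. So $\pi_{-1}\sU^1=\lim_v\pi_{-1}(\sU^1/\sU^v)$, and every nonzero element has a leading term that is not a boundary.

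\smallskip
(S2) There is an equivalence $\ell\colon\sU^w/\sU^{2w}\simeq\sA^w/\sA^{2w}$, which is the identity on graded pieces.

\smallskip
We need a description of $\ell$. A point of $B\tau_{\geq2w}GL_1R$ is a free $\tau_{\geq0}R$-module $P$ of rank one with a generator $e$ of $\tau_{[0,2w)}P$. The boundary map gives a point
\[
\partial e\in\Omega^\infty\Sigma\tau_{\geq2w}P,
\]
the obstruction to lifting $e$ to $P$. For every $a\geq0$, the module $\tau_{[a,a+2w)}R$ is a module over $\tau_{[0,2w)}R$, so multiplication by $e$ is an equivalence
\begin{equation}\label{window}
\tau_{[a,a+2w)}R\simeq\tau_{[a,a+2w)}P.
\end{equation}
The same holds for $a<0$ after base change to $R$. Truncating $\partial e$ therefore gives a natural pointed map $B\tau_{\geq2w}GL_1R\to\Omega^\infty\Sigma\tau_{[2w,4w)}R$. With the appropriate sign for $\partial$, it is $u\mapsto u-1$ on loop spaces. The functor $\Omega^\infty$ is fully faithful on spectra with homotopy in degrees $[2w+1,4w]$ \cite[Theorem 5.1.2]{MS}. So this map comes from a natural equivalence $\tau_{[2w,4w)}\gl R\simeq\tau_{[2w,4w)}R$, which induces $\ell$.

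\subsection{Twisted cycles}
Outside the stable range we keep the class $\partial e$ without truncating it. The price is that the coefficients become twisted.

\begin{lemma}\label{twist}
Let $x\in\pi_{-1}\sU^w$ have leading term $y$. There is an invertible sheaf $N$ on $\fS$, with an isomorphism of homotopy sheaves $\pi_*N\cong\pi_*\ot$, having the following properties.
\begin{enumerate}
\item For every even $a$, the isomorphism lifts to an equivalence of $\tau_{\geq0}\ot$-modules $\psi\colon\tau_{[a,a+2w)}\ot\simeq\tau_{[a,a+2w)}N$.
\item There is a class $\partial x\in\pi_{-1-k}\Gamma(\fS,\tau_{\geq2w-2k}N)$ with leading term $y$, whose truncation is $\psi(\ell x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The class $x$ is represented by a pair $(P,e)$ on $\fY^k$, with compatible lifts of $e$ over the proper faces $\fY^I$. Let $\mathcal P$ be the line bundle obtained from $P$ by base change to $\ot$. Define $\Sigma^kN$ as the total fiber of the cube of pushforwards to $\fS$ of the restrictions $\mathcal P|_{\fY^I}$.

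The generator $e$ identifies $\pi_{2j}\mathcal P$ with $\omega^j$. By \eqref{circle}, the total fiber applied to this layer is the single sheaf $\omega^{j-k}$ in degree $2j-k$. Hence the construction takes $\tau_{\geq2j}\mathcal P$ to $\Sigma^k\tau_{\geq2j-2k}N$, and $\pi_*N\cong\pi_*\ot$. In particular $N$ is a line bundle. Applying the construction to \eqref{window} gives (1). The lifts of $e$ are compatible nullhomotopies of $\partial e$ on the proper faces, so $\partial e$ defines a class $\partial x$ in the total fiber. Then (2) is the description of $\ell$ above.
\end{proof}

\begin{proposition}\label{upper}
Let $x$, $y$ and $N$ be as in Lemma~\ref{twist}.
\begin{enumerate}
\item If $w\geq4$, the given isomorphism of homotopy sheaves lifts to an equivalence $N\simeq\ot$.
\item If $w\geq4$ or $\fS=\fM$, then $y$ is a permanent cycle for $\sA$.
\end{enumerate}
\end{proposition}

\begin{proof}
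First let $\fS=\fM$. By \eqref{ms}, $N$ is a suspension of $\ot$. Since $\pi_0N$ is trivial and $\omega$ has order $12$, we have $N\simeq\Sigma^{-24m}\ot$ for some $m$. The generator of $\pi_0N$ corresponds to a nowhere vanishing section of $\omega^{12m}$, that is, to $\pm\Delta^m$. Part (2) of Lemma~\ref{twist} says that $y\Delta^m$ is a permanent cycle. Part (1), with $a=0$, says that $\Delta^m$ is a $d_r$-cycle for all $r\leq2w-1$. If $w\geq4$, then $\Delta^m$ is a permanent cycle by Lemma~\ref{chart}(d), and both claims follow.

Suppose that $w\leq3$ and that $y$ is not a permanent cycle. It is a $d_3$-cycle, because $\Delta$ and $y\Delta^m$ are. By \eqref{index} we have $s-n=2w+2\leq8$, so the differential that $y$ supports is long. By Lemma~\ref{chart}(c), $y$ lies in one of the first three columns of the table, and $w=3$. Then $\Delta^m$ survives $d_5$, so $12\mid m$. This contradicts Lemma~\ref{chart}(d).

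Now let $\fS=\overline{\fM}$ and $w\geq4$. Since $\pi_0N$ is trivial, $N$ lies in the subgroup $\Z/24$ of $\Pic(\Tmf)$. A generator of this subgroup restricts to $\Sigma^{24}\TMF$ \cite[\S8.4]{MS}, so the subgroup injects into $\Pic(\TMF)$. We have just seen that $N|_{\fM}$ is trivial, so $N$ is trivial. The only units on $\Mb$ are $\pm1$, which gives (1), and (2) follows.
\end{proof}

\section{Beyond the stable range}

In this section we prove Theorem~\ref{cross}. We first match the $E_\infty$-pages over $\fM$, then solve the extension problems, and finally pass to $\overline{\fM}$.

\subsection{Permanent cycles}

\begin{proposition}\label{lower}
Over $\fM$, the spectral sequences of $\sU$ and $\sA$ have the same $E_\infty$-page in degree $-1$.
\end{proposition}

\begin{proof}
By (S1) and Proposition~\ref{upper}, it remains to show that a permanent cycle for $\sA$ which is not a boundary is a permanent cycle for $\sU$. We may assume that $\pi_{-1-k}\TMF\neq0$. By Lemma~\ref{chart}(b), we then have
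\begin{equation}\label{excluded}
k\notin\{1,2,4,8,9,10,20\}.
\end{equation}

\emph{The obstructions are boundaries for $\sA$.} Let $x\in\pi_{-1}(\sU^w/\sU^v)$, where $2w\geq k-1$ and $v\geq\max(2w,3)$. The obstruction to lifting $x$ to $\sU^w/\sU^{v+1}$ is a class $z\in\pi_{-2}\gr^v$. It has stem $n=-2-k$ and filtration $s=2v+2-k\geq\max(k,5)$. It is the leading term of an element of $\pi_{-2}\sU^v$. By (S2), it is therefore a $d_r$-cycle for $\sA$ whenever $r\leq2v-1=s-n-5$.

Any differential on $z$ would thus be long. The table of Lemma~\ref{chart}(c) has only two entries with $n\leq-5$ and $s\geq5$. They correspond to $k=4$ and $k=9$, which are excluded. So $z$ is a permanent cycle for $\sA$. It is a boundary, by Lemma~\ref{chart}(b) if $k\leq25$ and by Lemma~\ref{chart}(a) otherwise.

\emph{Stable corrections.} Call a differential from weight $w'$ to weight $v$ stable if $v<2w'$. By (S2), the boundaries of stable differentials are the same for $\sU$ and $\sA$. An unstable differential leaving degree $-1$, with $v\geq3$, has $r\geq5$ and $r\geq s-n-1$, where $(n,s)$ is now the position of its source. By Lemma~\ref{chart}(c) and \eqref{excluded}, there are just two for $\sA$, with
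\begin{equation}\label{exceptional}
(k,w',v)=(3,3,6)\quad\text{and}\quad(k,w',v)=(5,7,18).
\end{equation}
In both cases the stable boundaries have index two among all boundaries.

If $z$ is a stable boundary, we can change $x$ by an element of weight greater than $v/2\geq w$ so that it lifts one more step. If this process never stops, then the corrections converge, and we obtain an element of $\pi_{-1}\sU^w$ with the same leading term as $x$. The process can stop only at the values of $v$ in \eqref{exceptional}.

\emph{The two exceptions.} Let $y'$ support one of the differentials \eqref{exceptional}. It lifts to $\sA^{w'}/\sA^{2w'}\simeq\sU^{w'}/\sU^{2w'}$, so we can run the process on it. By Proposition~\ref{upper}, $y'$ is not a permanent cycle for $\sU$. So the process stops, with an obstruction that is a boundary for $\sA$ but not a stable one. This obstruction is by construction a boundary for $\sU$. Hence, in the two exceptional positions, every boundary for $\sA$ is the boundary for $\sU$ of an element of weight at least $w'$.

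\emph{Conclusion.} Let $y$ be a permanent cycle for $\sA$ of weight $w$ which is not a boundary. By (S2) it lifts to $\sU^w/\sU^{2w}$. If $w=1$, then $k=3$ and $y$ is divisible by $2$. Its next obstruction lies in $H^3(M,\omega^{-1})$, which is killed by $2$ because the automorphism $-1$ acts on $\omega$ by $-1$. Differentials are additive, so $y$ lifts to $\sU^1/\sU^3$. Thus the process can start in all cases. For $k=3$ and $k=5$, Lemma~\ref{chart}(b) gives $w=1$ and $w=3$ respectively, so $w<w'$. The exceptional obstructions can therefore also be removed without changing $y$.
\end{proof}

\subsection{Extensions}
For the cofibers of the restriction maps from $\overline{\fM}$ to $\fM$ we write $\sU_\infty$ and $\sA_\infty$. The spectral sequence of $\sA_\infty$ is a shift of the cusp spectral sequence.

Suppose that $k\geq20$, and put
\[
w=\lfloor k/2\rfloor,\qquad \sQ=\sA^w/\sA^{2w-5}.
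\]
The layers of weight less than $w$ lie in degrees at most $-2$. So $\pi_{-1}\sU^w=\pi_{-1}\sU^1$, and similarly for $\sA$. By \eqref{index}, the weight $2w-5$ corresponds in degree $-1$ to the filtration $\sigma(k)$.

\begin{proposition}\label{ext}
Let $k\geq20$. Over both $\fM$ and $\overline{\fM}$, the homomorphisms
\[
\pi_{-1}\sU^w\xrightarrow{\ \ell\ }\pi_{-1}\sQ\longleftarrow\pi_{-1}\sA^w
\]
are injective, and the image of the first is contained in the image of the second.
\end{proposition}

\begin{proof}
\emph{Containment.} Let $x\in\pi_{-1}\sU^w$, and choose $\varphi\colon N\simeq\ot$ as in Proposition~\ref{upper}(1). Then $\varphi(\partial x)$ lies in $\pi_{-1}\sA^w$. The composite $\varphi\psi$ is a $\tau_{\geq0}\ot$-linear endomorphism of $\tau_{[2w-2k,4w-2k)}\ot$. It is therefore multiplication by a class $u\in\pi_0\Gamma(\tau_{[0,2w)}\ot)$ that maps to $1\in H^0(\cO)$. The image of $\varphi(\partial x)$ in $\pi_{-1}(\sA^w/\sA^{2w})$ is $u\cdot\ell x$. So it suffices to show that $u=1$ in $\pi_0\Gamma(\tau_{[0,2w-10)}\ot)$.

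Over $\fM$, suppose that $u-1$ lifts to $\tau_{[2i,2w)}\ot$ with $1\leq i\leq w-5$. Its leading term is then a $d_r$-cycle for $r\leq9$. By Lemma~\ref{chart}(a) it is a boundary, so we can increase $i$. Hence $u=1$ already in $\pi_0\Gamma(\fM,\tau_{[0,2w-8)}\ot)$.

Over $\overline{\fM}$, it follows that the image of $u-1$ in $\tau_{[0,2w-8)}$ comes from $\pi_1$ of the corresponding truncation of the cusp cofiber. The cusp spectral sequence has only $d_3$. So after we discard one more layer, this class comes from the untruncated cofiber. Thus the image of $u-1$ in $\tau_{[0,2w-10)}$ comes from $\pi_0\Tmf=\Z$. It vanishes because it maps to zero in $H^0(\cO)$.

\emph{Injectivity for $\sA$.} Over $\fM$ this is Lemma~\ref{chart}(e). Over $\overline{\fM}$, we must show that every $z\in\pi_{-1}\sA^{2w-5}$ dies in $\pi_{-1}\sA^w$. Its restriction to $\fM$ does. If $k=21$ this suffices, since $\pi_0\sA^w_\infty=0$ in the stem $-21$.

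Otherwise, write $z|_{\fM}$ as the boundary of some $a\in\pi_0(\sA^w/\sA^{2w-5})$ over $\fM$. By Lemma~\ref{chart}(e), a leading term of $a$ of filtration at most $2$ is a permanent cycle. We can therefore change $a$ so that it has filtration at least $3$. Then $z|_{\fM}$ dies already in $\pi_{-1}\sA^v$, where $v$ is the least weight with $2v-k\geq3$. So the image of $z$ in $\pi_{-1}\sA^v$ comes from $\pi_0\sA^v_\infty$. This group maps to zero in $\pi_0\sA^w_\infty$, because the cusp $E_\infty$-page lies in filtration at most $2$.

\emph{Injectivity for $\sU$.} By (S1), a nonzero element of the kernel has a leading term of weight at least $2w-5$ which is not a boundary. By Proposition~\ref{upper} this term is a permanent cycle for $\sA$. That contradicts injectivity for $\sA$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cross} over $\fM$]
For $k\leq19$, the common $E_\infty$-page of Proposition~\ref{lower} lies in a single filtration, and there is nothing more to prove. For $k\geq20$, Proposition~\ref{ext} gives an injective homomorphism $\pi_{-1}\sU^w\to\pi_{-1}\sA^w$ that preserves leading terms. It is surjective by Proposition~\ref{lower}, since the filtrations are finite.
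\end{proof}

\subsection{The compactified stack}

\begin{proof}[Proof of Theorem~\ref{cross} over $\overline{\fM}$]
We use the exact sequence
\begin{equation}\label{les}
\pi_0\sU^1(\fM)\to\pi_0\sU^1_\infty\to\pi_{-1}\sU^1(\overline{\fM})\to\pi_{-1}\sU^1(\fM)\to\pi_{-1}\sU^1_\infty
\end{equation}
and its analog for $\sA$. By (S2), $\sU_\infty$ and $\sA_\infty$ have the same $d_3$ on all classes of weight at least $2$. In particular, in each degree the $E_4$-page of $\sU_\infty$ is nonzero in only finitely many weights, so its spectral sequence converges strongly.

Suppose that $k\leq19$. We must show that the middle group in \eqref{les} vanishes. By the gap theorem, the last map is injective for $\sA$ and the first is surjective. By Lemma~\ref{chart}(b), the source and target of each of these two maps lie in one and the same filtration, which is at most $2$.

A nonzero element of $\pi_{-1}\sU^1(\fM)$ has as leading term a nonzero permanent cycle for $\sA$. The image of this cycle at the cusp is nonzero, and its filtration is too low for it to be a boundary. So the last map in \eqref{les} is injective.

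In weight $1$ and degrees $i\geq0$, the only nonzero group at the cusp is $H^0(\omega^0)$ for $k=1$, and the $d_3$ of $\sA_\infty$ vanishes on it. Hence $\pi_0\sU^1_\infty$ is detected in filtration at most $2$, by permanent cycles for $\sA_\infty$. Each of these is the image of a permanent cycle of degree $0$ for $\sA(\fM)$, which by (S1) is also one for $\sU(\fM)$. So the first map in \eqref{les} is surjective.

Now suppose that $k\geq20$. In the degrees $i=0,-1$, the spectral sequences of $\sU_\infty^w$ and $\sA_\infty^w$ agree and collapse at $E_4$. Consequently $\pi_i\sU_\infty^w$ and $\pi_i\sA_\infty^w$ both inject into $\pi_i\sQ_\infty$, and both have as image the image of $\pi_i(\sA_\infty^w/\sA_\infty^{2w})$. Use Proposition~\ref{ext} to regard $\pi_{-1}\sU^w(\overline{\fM})$ as a subgroup of $\pi_{-1}\sA^w(\overline{\fM})$, and let $a$ belong to the larger group.

The restriction $a|_{\fM}$ corresponds to an element of $\pi_{-1}\sU^w(\fM)$. This element vanishes in $\pi_{-1}\sQ_\infty$, hence in $\pi_{-1}\sU^w_\infty$, so it extends over $\overline{\fM}$. Subtracting an extension, we may assume that $a|_{\fM}=0$. Then $a$ is the boundary of an element of $\pi_0\sA_\infty^w$. That element has the same image in $\pi_0\sQ_\infty$ as an element of $\pi_0\sU_\infty^w$, so $a$ lies in the subgroup.
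\end{proof}

\part{Computations}

\section{Tori}

\subsection{Group rings}

\begin{proof}[Proof of Theorem~\ref{B}]
By \eqref{groupring} we must compute $\Pic(\fB^d)$. Over a chart $R$, a classical line bundle on $\fB^d$ that is trivialized along the section is a group-like element of $\pi_0R[BT]$. Equivalently, it is a $\pi_0R$-algebra map $R^0(BT)\to\pi_0R$ that kills a power of the augmentation ideal. Since $\pi_0R$ is reduced, there is only one. It has no automorphisms, so the classical reduced Picard group vanishes globally as well. Lemma~\ref{exact}, \eqref{split} and Theorem~\ref{cross} now give
\[
\rPic(\fB^d)\cong\bigoplus_{k=1}^d\big(\pi_{-1-k}\Gamma(\fS,\ot)\big)^{\oplus\binom dk}.
\]
By the stable splitting of $T$ and the vanishing of $\pi_{-1}\Gamma(\fS,\ot)$, this is $\pi_{-1}$ of the group ring. The last assertion follows from the gap theorem.
\end{proof}

\subsection{Torus-equivariant $\TMF$}
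Let $T$ have rank $d$ and character lattice $L$. The \emph{level} of a line bundle $\cL$ on $X_T=E\otimes\Lambda$ is the form $b$ with $b(\lambda,\lambda)=\deg\lambda^*\cL$. It gives an isomorphism $\rPic(X_T)\cong\Lev(T)$. Indeed, by the theorem of the cube the only cross effects of the classical Picard group are $\Z\oplus E(M)$ and $\mathrm{End}(E)=\Z$. Moreover $E(M)=0$: a section is fixed by $-1$, and monodromy permutes the points of order two transitively.

\begin{proposition}\label{tori}
Theorem~\ref{A} holds for $G=T$, and every classical line bundle on $X_T$ lifts to $\fE_T$. The image of $RO(T)\to\Pic(\TMF_T)$ is a complement to the exotic subgroup $\pi_{-1}\rG(\fE_T,\fu)$.
\end{proposition}

\begin{proof}
The line bundle $\theta(\chi)=\cE_T(S^{\chi-2})$ lies in $\rPic(\fE_T)$ and has level $\chi\otimes\chi$. Such forms generate $\Lev(T)$, so Lemma~\ref{exact} gives a short exact sequence
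\[
0\to\pi_{-1}\rG(\fE_T,\fu)\to\rPic(\fE_T)\to\Lev(T)\to0.
\]
It splits since $\Lev(T)$ is free. Apply Lemma~\ref{torusmod}, \eqref{ms}, \eqref{split} and Theorem~\ref{cross}, and note that $\pi_{-2}\TMF=\pi_{-3}\TMF=0$.

For the last claim, the function $\theta\colon L\to\rPic(\fE_T)$ is even and $\theta(0)=0$. Its third difference is pulled back from the universal one on $\fE^3$. This is an element of $\pi_{-1}\sU^1$ for $k=3$ that is fixed by permutations of the factors. The leading term embeds that group in $H^0(M,R^3q_*\omega)$, which is torsion-free and on which a transposition acts by $-1$. So the third difference vanishes. Thus $\theta$ is a quadratic function, and it factors through a homomorphism on the group $\Lev(T)$ of symmetric tensors in $L\otimes L$. This homomorphism splits the sequence. (Compare the constructions of \cite{GKMP,LY}.)
\end{proof}

\section{Nonabelian groups}

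Throughout this section $G$ is connected and $\pi_1G$ is torsion-free. Equivalently, the commutator subgroup $G'$ is simply connected. We write $X=X_T$ and $G^{ab}=G/G'$. The plan is to describe $\Mod(\TMF_G)$ by a flat groupoid on $X$, and then to identify the quotient.

\subsection{Descent from the maximal torus}
We first note a consequence of (E2). Let $A$ be abelian, and let $V$ be a sum of nonzero characters $\chi_i$ of $A$. Embedding $A$ in a torus and extending the characters, we find that
\begin{equation}\label{geom}
(S^{\infty V}\wedge\TMF_A)^A\simeq\Gamma\big(\fE_A\setminus\textstyle\bigcup_iD_{\chi_i},\ot\big).
\end{equation}

\begin{lemma}\label{toral}
The ring $\TMF_G$ is complete for the family $\mathcal F$ of subgroups that are conjugate into $T$.
\end{lemma}

\begin{proof}
By (E1), it is enough to show that $\widetilde E\mathcal F\wedge\TMF_G$ vanishes on abelian subgroups. So we need $\Phi^A\TMF_A=0$ for every abelian $A\notin\mathcal F$.

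Suppose that $\pi_0A$ is generated by the images of two elements $x,y$. The centralizer $H$ of the identity component $A^\circ$ is a Levi subgroup, so it is connected with torsion-free fundamental group. By Borel's theorem \cite{Borel}, the centralizer of $x$ in $H$ is connected. A maximal torus of this centralizer through $y$ contains $A$, so $A\in\mathcal F$.

Hence an abelian $A\notin\mathcal F$ surjects onto $(\Z/p)^3$ for some prime $p$. Apply \eqref{geom} to the nonzero characters of this quotient. The open set is empty, since $(\Z/p)^3$ does not embed in an elliptic curve. The spectrum $\Phi^A\TMF_A$ is an algebra over the resulting zero ring.
\end{proof}

We use the following form of Tannaka duality.

\begin{lemma}\label{tannaka}
Let $\fX$ and $\fY$ be flat and projective over $\fM$, and let $\cL$ be a line bundle on $\fY$ with $\pi_0\cL$ relatively ample. Pullback identifies $\mathrm{Map}_{\fM}(\fX,\fY)$ with the space of $\TMF$-linear symmetric monoidal colimit-preserving functors $F\colon\QCoh(\fY)\to\QCoh(\fX)$ for which $F\cL$ is a line bundle.
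\end{lemma}

\begin{proof}
Both sides are sheaves in $\fX$, so we may work over a chart $R$. Choose sections $s_i$ of a power of $\cL$ whose nonvanishing loci $\mathrm{Spec}\,R_i$ are affine and cover $\fY$. Since $\bigotimes_i\mathrm{cofib}(s_i)=0$, the sections $F(s_i)$ have no common zero. So locally on $\fX$, the functor $F$ inverts some $s_i$. Functors inverting $s_i$ are the same as functors out of $\Mod(R_i)$. These correspond to $R$-algebra maps $R_i\to\Gamma(\fX,\ot)$, and thus to morphisms $\fX\to\mathrm{Spec}\,R_i$.
\end{proof}

Put $\mathcal C^n=\Mod(\TMF_G\wedge\mathbb D((G/T)^{n+1}_+))$. By Lemma~\ref{torusmod}, this is the category of modules in $\QCoh(\fE_T)$ over the $n$th tensor power of $\cE_T(\mathbb D(G/T_+))$. The Bruhat cells of $G/T$ are complex representations of $T$, so the latter algebra is locally free of rank $|W|$. Thus $\mathcal C^n=\QCoh(\fX_n)$, where $\fX_n$ is the $n$-fold fiber power of a finite flat stack $\fX_1\to\fX_0=\fE_T$.

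The sphere of a faithful complex representation of $G$ gives compatible ample line bundles on all the $\fX_n$. By Lemma~\ref{tannaka}, $\mathcal C^\bullet$ therefore comes from a simplicial stack $\fX_\bullet$. It is a groupoid by the description of $\fX_n$, and all its face maps are finite flat by symmetry. In the same way, inflation from $G^{ab}$ gives an augmentation $\fX_\bullet\to\fE_{G^{ab}}$. Let $\cX$ be the quotient stack of the underlying groupoid $X_1\rightrightarrows X$.

\subsection{The classical quotient}

\begin{definition}
A \emph{Weyl groupoid} is a groupoid $\mathcal R\rightrightarrows X$ over $M$, finite flat of degree $|W|$, together with a map $\rho$ from the action groupoid $W\times X$. We require that the sections $\rho_1,\rho_{s_\alpha}\colon X\to\mathcal R$ agree on $D_\alpha$ for every root $\alpha$.
\end{definition}

The groupoid $X_1$ is a Weyl groupoid. The map $\rho$ comes from the $G$-automorphisms of $G/T$, which act on $X$ in the usual way by the naturality in (E2). The condition on $D_\alpha$ holds because the fixed points $1$ and $s_\alpha$ lie in the same component of $(G/T)^{\ker\alpha}$. The next lemma is a version of the description of equivariant cohomology in \cite{GKM}.

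\begin{lemma}\label{weyl}
Let $\mathcal R$ be a Weyl groupoid.
\begin{enumerate}
\item The map $\rho$ identifies $\cO_{\mathcal R}$ with the sheaf of tuples $(f_\gamma)\in\prod_{\gamma\in W}\cO_X$ such that $f_\gamma=f_{\gamma s_\alpha}$ on $D_\alpha$ for all $\gamma$ and $\alpha$. In particular, $\mathcal R$ is unique.
\item Line bundles on $[X/\mathcal R]$ are the same as $W$-equivariant line bundles on $X$ on which each $s_\alpha$ acts trivially over $D_\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
The fixed locus of $\gamma\in W$ is flat over $M$, of codimension the rank of $\gamma-1$. The fixed locus of $s_\alpha$ is exactly $D_\alpha$, since $\alpha^\vee$ is primitive. Away from the fixed loci the sections $\rho_\gamma$ are disjoint, so $\rho$ is an isomorphism there by a count of degrees. Hence $\cO_{\mathcal R}$ is a subsheaf of the sheaf of tuples. Both sheaves are reflexive, so it suffices to compare them at the generic points of the $D_\alpha$.

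Such a point has characteristic zero, and there the sections meet only in the pairs $\{\rho_\gamma,\rho_{\gamma s_\alpha}\}$. Let $t$ be a local equation of $D_\alpha$. The factor of $\cO_{\mathcal R}$ belonging to a pair contains the diagonal. It also contains $(t,s_\alpha t)$, which is pulled back along the target map. Since $t-s_\alpha t$ is a uniformizer, the factor contains all pairs of functions that agree on $D_\alpha$. This proves (1). The structure maps of $\mathcal R$ are determined by $\rho$, because its image is schematically dense.

An equivariant structure on a line bundle is a descent datum after pullback along $\rho$. It extends to $\mathcal R$ if and only if it does so in codimension one, and by (1) this is the condition in (2). The cocycle identity holds by density.
\end{proof}

We now quote Looijenga's theorem. It is due to Looijenga \cite{Loo} over $\mathbb C$, and Davis \cite[\S4]{Davis}, extending work of Friedman and Morgan, proved it over any regular base, including $M$.

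\begin{theorem}[Looijenga; Davis]\label{looijenga}
Let $G$ be simple and simply connected of rank $r$. There is a relatively ample $W$-equivariant line bundle $\Theta$ on $q\colon X\to M$, on which each $s_\alpha$ acts trivially over $D_\alpha$, such that $(\bigoplus_{n\geq0}q_*\Theta^n)^W$ is locally on $M$ a polynomial algebra on $r+1$ generators of positive degree.
\end{theorem}

\begin{proposition}\label{classical}
The map $f\colon\cX\to X_{G^{ab}}$ has finite cohomological dimension for quasi-coherent sheaves, and $Rf_*\cO=\cO$. The level gives an isomorphism $\rPic(\cX)\cong\Lev(G)$.
\end{proposition}

\begin{proof}
Let $G$ be simple and simply connected, and let $\mathbb P$ be the stacky Proj of the algebra in Theorem~\ref{looijenga}. It is a bundle of weighted projective stacks. The map $X\to\mathbb P$ is finite of degree $|W|$, and it is flat because both stacks are regular. Its \v Cech nerve is a Weyl groupoid, so $\cX=\mathbb P$ by Lemma~\ref{weyl}. The same argument identifies $\cX$ for a product of such groups and a torus.

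In general, let $Z$ be the identity component of the center of $G$. The isogeny $X_Z\to X_{G^{ab}}$ is faithfully flat, and the base change of $X$ along it is $X_{T\cap G'}\times_MX_Z$. The base change of $X_1$ is a Weyl groupoid for $G'\times Z$. So after this base change, $f$ becomes a product of weighted projective bundles. The first two claims follow by flat base change.

Let $\cL$ be the reduced line bundle on $X$ of level $b$. An equivariant structure as in Lemma~\ref{weyl}(2) is trivial along the zero section, since reflections generate $W$. A structure that is trivial along the zero section is unique, and it exists if and only if $b$ is $W$-invariant. It remains to decide when $s_\alpha$ acts trivially over $D_\alpha$. As $D_\alpha$ is flat over $M$, we can check this on the geometric generic fiber, where the action is by a locally constant sign.

Every component of this fiber meets $\alpha^\vee(E[2])$. Indeed, either $\alpha$ is primitive and $D_\alpha$ is connected, or $\alpha=2\chi$ with $\chi\circ\alpha^\vee=\mathrm{id}$. The pullback of $\cL$ along $\alpha^\vee$ is $\cO(n\cdot0)$ with $n=b(\alpha^\vee,\alpha^\vee)$. The normalized action of $-1$ on its fiber at a point of order two is $(-1)^n$. So the condition is that $n$ be even.
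\end{proof}

\subsection{The Picard group}

\begin{proof}[Proof of Theorem~\ref{A}]
We claim that $F\colon\Mod(\TMF_G)\to\Tot\,\mathcal C^\bullet=\QCoh(\fX_\bullet)$ is an equivalence. By \cite[Theorem 2.30]{MNN}, it is the localization onto the $\mathcal F$-complete modules, so its right adjoint $F^R$ is fully faithful. The unit of $\QCoh(\fX_\bullet)$ is compact, because $\cX$ has finite cohomological dimension over $M$ and $\Gamma(\fM,-)$ preserves colimits. Hence $F^R$ preserves colimits. By Lemma~\ref{toral}, the map $P\to F^RFP$ is an equivalence for every dualizable module $P$. These modules generate, which proves the claim.

Since $Rf_*\cO=\cO$, a comparison of Postnikov towers gives
\[
\Gamma(\fE_{G^{ab}},\fu)\simeq\Gamma(\fX_\bullet,\fu),\qquad \TMF^{G^{ab}}\simeq\TMF^G.
\]
The kernel of $T\to G^{ab}$ is a torus, so this map has a section. Therefore $\rG(\fX_\bullet,\fu)\to\rG(\fE_T,\fu)$ is a split injection.

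Now compare the exact sequences of Lemma~\ref{exact} for $\fX_\bullet$ and $\fE_T$. The last map vanishes for $\fE_T$ by Proposition~\ref{tori}, so it vanishes for $\fX_\bullet$. By Proposition~\ref{classical} we obtain a short exact sequence
\[
0\to\pi_{-1}\rG(\fE_{G^{ab}},\fu)\to\rPic(\fX_\bullet)\to\Lev(G)\to0.
\]
It splits because $\Lev(G)$ is free, and it maps injectively to the sequence for $T$. The torus $G^{ab}$ has rank $d$, so the left-hand group is given by \eqref{split} and Theorem~\ref{cross}. By (E3) and the K\"unneth formula, it is isomorphic to $\pi_{-1}\TMF^{G^{ab}}$.
\end{proof}

\section{Torsion in the fundamental group}

When $\pi_1G$ has torsion, Lemma~\ref{toral} can fail, and a non-toral subgroup can contribute a ring of cyclotomic integers.

\begin{proof}[Proof of Theorem~\ref{C}]
Let $A\cong(\Z/p)^2$ be the subgroup of $G=PU(p)$ generated by the clock and shift matrices. It is its own centralizer, and it is not conjugate into $T$. Its Weyl group $W_GA$ preserves the commutator pairing, and so acts through $SL_2(\mathbb F_p)$. By \eqref{geom}, $\Phi^A\TMF_G$ is $\TMF(p)$, the spectrum of topological modular forms with full level $p$ structure. The ring $B=\pi_0\TMF(p)$ is torsion-free, and the Weil pairing is a $W_GA$-invariant primitive $p$th root of unity $\zeta\in B$.

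Since $A$ is finite with finite Weyl group, the rational Burnside ring of $G$ has an idempotent $e$ supported at $A$. It restricts to zero on $T$, and $\Phi^A$ induces a ring isomorphism
\[
e\cdot(\pi_0\TMF^G\otimes\Q)\cong(B\otimes\Q)^{W_GA};
\]
see \cite{Ked}. Lift a common integer multiple of the basis $1,\zeta,\dots,\zeta^{p-2}$ to $\pi_0\TMF^G$. Up to torsion, the lifts satisfy the expected multiplication table and restrict to zero on $T$. After multiplying them by a further integer, both statements hold exactly.

We obtain an integer $m\geq1$ and a ring map $\mathfrak o\to\pi_0\TMF^G$ from the order
\[
\mathfrak o=\Z\cdot(1,1)+(0\times m\Z[\zeta])\subset\Z\times\Z[\zeta].
\]
Its composite to $\pi_0\TMF^T$ factors through $\Z$, and its composite to $B$ factors through $\Z[\zeta]$. Realizing projective modules by idempotent matrices gives a homomorphism $\Pic(\mathfrak o)\to\Pic(\TMF_G)$. It lands in the kernel of restriction to $T$, and its composite with $\Phi^A$ is
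\[
\Pic(\mathfrak o)\to\Pic(\Z[\zeta])\to\Pic(B)\subset\Pic(\TMF(p)).
\]
The first map is surjective, because $\Z\times\Z[\zeta]$ is the normalization of $\mathfrak o$. The second is injective. Indeed, the Tate curve gives a $\Z[\zeta]$-algebra map $B\to\Z[1/p,\zeta]((q^{1/p}))$. The target has the same Picard group as $\Z[\zeta]$, since $1-\zeta$ and $q^{1/p}$ generate prime ideals in the regular rings $\Z[\zeta]$ and $\Z[1/p,\zeta][[q^{1/p}]]$. Finally, $\Q(\zeta_{23})$ has class number $3$.
\end{proof}

\appendix

\section{The differentials for $\TMF$}\label{app}

We recall the descent spectral sequence from \cite{Bauer,Konter,CDvN}; see also the tables in \cite{DKLLW}. The $E_5$-page has a part consisting of permanent cycles in the positions of the homotopy of $KO$. Its filtration-zero classes in stems congruent to $4$ modulo $8$ are twice the modular forms.

At the prime $2$, the rest of the $E_5$-page is spanned by the classes $x\kb^a\Delta^b$, where $a\geq0$, $b\in\Z$ and
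\[
x\in\{1,\ \eta,\ \eta^2,\ \eta^3,\ \nu,\ \nu^2,\ \nu^3,\ \epsilon,\ \kappa,\ \eta\kappa,\ \nu\kappa\}.
\]
The positions $(n,s)$ of $\eta,\nu,\epsilon,\kappa,\kb,\Delta$ are $(1,1)$, $(3,1)$, $(8,2)$, $(14,2)$, $(20,4)$, $(24,0)$. The class $\kb$ has order $8$, the class $\nu$ has order $4$, and $\nu^3=\eta\epsilon$ and $\nu^2\kappa=4\kb$. The differential $d_5$ is determined by $d_5\Delta=\kb\nu$ and the Leibniz rule. The others are $\kb$-linear and are given by
\begin{align*}
d_7(c\Delta^b)&=\kb\eta^3\Delta^{b-1}&&c\in\{1,2,4\},\ cb\equiv4\ (8),\\
d_9(\eta\Delta^b)&=\kb^2\epsilon\Delta^{b-2},\quad d_9(\epsilon\Delta^b)=\kb^2\eta\kappa\Delta^{b-2}&&b\equiv2,3\ (4),\\
d_9(\eta^2\Delta^b)&=\kb^2\nu^3\Delta^{b-2}&&b\equiv3\ (4),\\
d_{11}(\kappa\Delta^b)&=\kb^3\eta\Delta^{b-2}&&b\equiv2\ (4),\\
d_{11}(\eta\kappa\Delta^b)&=\kb^3\eta^2\Delta^{b-2}&&b\equiv2,3\ (4),\\
d_{13}(2\nu\Delta^b)&=\kb^3\kappa\Delta^{b-3},\quad d_{13}(\nu^3\Delta^b)=2\kb^4\Delta^{b-3}&&b\equiv3\ (4),\\
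d_{23}(\eta^i\Delta^b)&=\kb^6\eta^{i-1}\Delta^{b-5}&&i\in\{1,2,3\},\ b\equiv4+i\ (8).
\end{align*}
At the prime $3$ the corresponding classes are $\alpha^i\beta^a\Delta^b$ with $i\leq1$, where $\alpha$ and $\beta$ lie in $(3,1)$ and $(10,2)$. Up to units, $d_5\Delta=\alpha\beta^2$, and $d_9(\alpha\Delta^b)=\beta^5\Delta^{b-2}$ for $b\equiv2\pmod 3$.

\begin{proof}[Proof of Lemma~\ref{chart}]
The surviving classes of highest filtration are the $\eta^2\kb^5\Delta^b$ with $b\equiv2\pmod 8$, in filtration $22$. In the stems $-35\leq n\leq0$, the only listed classes of positive filtration that survive, apart from the $KO$-like part, are
\[
4\kb\Delta^{-2},\quad\eta^2\kb^2\Delta^{-3},\quad\nu\kappa\Delta^{-2},\quad\beta^4\Delta^{-3},\quad\alpha\beta\Delta^{-2},
\]
in the positions $(-28,4)$, $(-30,10)$, $(-31,3)$, $(-32,8)$ and $(-35,3)$. A $2$-primary class in the stem $0$ has $x=1$ or $x=\epsilon$. This gives (a), (b) and the first half of (e).

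For (c), a class with $n\leq-2$ has $b<0$, and eliminating $a$ gives $s-n\geq24|b|/5$. If $b\leq-4$, a long differential must therefore be a $d_{23}$. That forces $b\leq-9$ and $s-n>43$, which is impossible. For $b=-1,-2,-3$ one reads off the sources
\[
\eta^2\kb\Delta^{-1},\ \ \eta\kb\Delta^{-1},\ \ \kb\Delta^{-1},\ \ \beta^2\Delta^{-1},\ \ 4\kb\Delta^{-1},\ \ \eta^2\kb^2\Delta^{-2},\ \ \eta\kappa\Delta^{-1},\ \ \eta\kb^3\Delta^{-3},\ \ \eta^3\Delta^{-1}.
\]
The first four generate the $E_5$-page in the first three columns of the table. The differentials on their multiples have lengths that depend only on $b$ modulo $12$. Together with the formulas for $d_5$ and $d_7$, this gives (d).

For the second half of (e), we have $\sigma(k)\geq10$, so $d_3$ causes no problem. For $20\leq k\leq33$ and $k\neq21$, the other differentials in question occur for $k=22,23,24$. They end in filtration at most $11,10,7$, whereas $\sigma(k)=13,12,15$. For $k\geq34$ we have $\sigma(k)\geq24$, so only $d_{23}$ matters. It occurs only for $k\geq46$, and it ends in filtration at most $25<\sigma(k)$.
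\end{proof}

\begin{thebibliography}{DKLLW}

\bibitem[AMS]{AMS} B.~Antieau, L.~Meier and V.~Stojanoska, \emph{Picard sheaves, local Brauer groups, and topological modular forms}, arXiv:2210.15743.

\bibitem[Ba]{Bauer} T.~Bauer, \emph{Computation of the homotopy of the spectrum tmf}, Geom. Topol. Monogr. 13 (2008), 11--40.

\bibitem[Bo]{Borel} A.~Borel, \emph{Sous-groupes commutatifs et torsion des groupes de Lie compacts connexes}, T\^ohoku Math. J. 13 (1961), 216--240.

\bibitem[CDvN]{CDvN} C.~Carrick, J.~M.~Davies and S.~van Nigtevecht, \emph{The descent spectral sequence for topological modular forms}, Invent. Math. (2025).

\bibitem[Da]{Davis} D.~Davis, \emph{The elliptic Grothendieck--Springer resolution as a simultaneous log resolution of algebraic stacks}, arXiv:1908.04140.

\bibitem[DKLLW]{DKLLW} Z.~Duan, H.~J.~Kong, G.~Li, Y.~Lu and G.~Wang, \emph{$RO(G)$-graded homotopy fixed point spectral sequence for height $2$ Morava $E$-theory}, arXiv:2209.01830.

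\bibitem[GLP]{GLP} D.~Gepner, S.~Linskens and L.~Pol, \emph{Global $2$-rings and genuine refinements}, arXiv:2407.05124.

\bibitem[GM]{GM} D.~Gepner and L.~Meier, \emph{On equivariant topological modular forms}, Compos. Math. 159 (2023); arXiv:2004.10254.

\bibitem[GKM]{GKM} M.~Goresky, R.~Kottwitz and R.~MacPherson, \emph{Equivariant cohomology, Koszul duality, and the localization theorem}, Invent. Math. 131 (1998), 25--83.

\bibitem[GKMP]{GKMP} S.~Gukov, V.~Krushkal, L.~Meier and D.~Pei, \emph{A new approach to $(3+1)$-dimensional TQFTs via topological modular forms}, preprint, 2025.

\bibitem[HL]{HL} M.~Hill and T.~Lawson, \emph{Topological modular forms with level structure}, Invent. Math. 203 (2016), 359--416.

\bibitem[HM]{HM} M.~Hill and L.~Meier, \emph{The $C_2$-spectrum $Tmf_1(3)$ and its invertible modules}, Algebr. Geom. Topol. 17 (2017); arXiv:1507.08115.

\bibitem[HuL]{HuL} L.~Hui and K.~Luecke, \emph{Structured Picard elements}, arXiv:2612.18681.

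\bibitem[Ke]{Ked} M.~K\k{e}dziorek, \emph{An algebraic model for rational $G$-spectra over an exceptional subgroup}, Homology Homotopy Appl. 19 (2017).

\bibitem[Ko]{Konter} J.~Konter, \emph{The homotopy groups of the spectrum Tmf}, arXiv:1212.3656.

\bibitem[LY]{LY} Y.-H.~Lin and M.~Yamashita, \emph{Topological elliptic genera I: the mathematical foundation}, arXiv:2412.02298.

\bibitem[Lo]{Loo} E.~Looijenga, \emph{Root systems and elliptic curves}, Invent. Math. 38 (1976), 17--32.

\bibitem[Lu]{Lurie} J.~Lurie, \emph{A survey of elliptic cohomology}, in Algebraic Topology, Abel Symp. 4, Springer, 2009, 219--277.

\bibitem[Ma]{Mathew} A.~Mathew, \emph{The Galois group of a stable homotopy theory}, Adv. Math. 291 (2016), 403--541.

\bibitem[MM]{MM} A.~Mathew and L.~Meier, \emph{Affineness and chromatic homotopy theory}, J. Topol. 8 (2015), 476--528.

\bibitem[MNN]{MNN} A.~Mathew, N.~Naumann and J.~Noel, \emph{Nilpotence and descent in equivariant stable homotopy theory}, Adv. Math. 305 (2017), 994--1084.

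\bibitem[MS]{MS} A.~Mathew and V.~Stojanoska, \emph{The Picard group of topological modular forms via descent theory}, Geom. Topol. 20 (2016), 3133--3217.

\end{thebibliography}

\end{document}
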